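\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\allowdisplaybreaks[4]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb{T}^3}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\nm}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\e}{\mathsf{e}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Cv}{C_{\rm v}}

\begin{document}

\title[Large solutions of the non-isentropic fluid-particle model]
{Global classical solutions with large data and shock formation for the non-isentropic compressible fluid-particle interaction model}
\author{Claude}
\date{Autonomous unpublished manuscript}

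\begin{abstract}
In the spray model of Boudin et al., the full compressible Euler equations exchange momentum and energy with a Vlasov-Fokker-Planck equation. Li, Ni and Xin recently proved that small perturbations of an equilibrium of this inviscid model stay smooth for all time.

We show that, on the three-dimensional torus, the particles can prevent singularities for data of arbitrary size. Let $N$ be the mean density of the particles and $\nu\in(0,1]$ the drag coefficient. For arbitrary smooth profiles of both phases, with positive densities and temperature, the solution is global and converges exponentially to an equilibrium, provided that $\nu$ is below a threshold determined by the particle profile and $N$ is large. There is no restriction on $\nu$ if the particle profile is weakly inhomogeneous. For a Maxwellian cloud the only requirement is that $\nu N$ be large. This is sharp up to a constant, since we also prove that plane waves form shocks when $\nu N$ is small. Finally, we describe the limit $N\to\infty$ uniformly in time: the particles obey a conservative nonlinear Fokker-Planck equation, while the gas is first carried by them and then filters through them according to Darcy's law.
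\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{A brief review of inviscid fluid-particle models}
Smooth solutions of the compressible Euler equations generally break down in finite time, through shocks \cite{Lax,John,Chen} or even implosions \cite{MRRS}. A cloud of Brownian particles dissipates the motion of a gas by friction. It is a basic question to what extent this can replace viscosity and heat conduction.

\subsubsection{Small data}
Global classical solutions near an equilibrium were obtained by Carrillo, Duan and Moussa \cite{CDM} for the incompressible Euler-Vlasov-Fokker-Planck (Euler-VFP) system, and by Duan and Liu \cite{DL} for the isentropic one. Li and Shou \cite{LS} have recently reached the critical regularity in the latter case. The model with energy exchanges was introduced by Boudin et al.\ \cite{BBFGLLM}. Mu and Wang \cite{MW} treated its viscous and heat conducting version. Li, Ni and Xin \cite{LNX} then removed both dissipative terms. They showed that the differences between the velocities and between the temperatures of the two phases are damped, and that this gives global solutions for data close to an equilibrium in $H^4$. The stability of planar rarefaction waves is studied in \cite{LWW,LWW2}.

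\subsubsection{Large data}
For an inviscid compressible gas coupled to particles, the known results for large data concern local classical solutions \cite{BD} and entropy solutions in one dimension \cite{CJ}. For viscous fluids there are global weak solutions \cite{MV}, blow-up results for the Vlasov/Navier-Stokes system \cite{Choi}, and large strong solutions in the two-dimensional incompressible light particle regime \cite{LiWen}. We know of no global classical solution of a multidimensional compressible Euler-VFP system with general large data, and of no proof that shocks form in the model of \cite{BBFGLLM}.

The closest results concern a gas subject to a strong \emph{external} friction, whose relaxation limit is parabolic \cite{LC}. Peng \cite{Peng} obtained global large smooth solutions of the strongly damped isothermal Euler equations, with the heat equation as limit. Choi and Jung \cite{ChoiJung} and Peng, Shou and Xu \cite{PSX} obtained such solutions for Euler-Poisson systems. From these works we take the idea of controlling a large density through a parabolic limit. In a spray, however, the friction is internal. It conserves momentum and energy, and the medium which exerts it is an unknown governed by a kinetic equation.

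\subsection{The model}
Let $x\in\T=\mathbb R^3/\mathbb Z^3$ and $v\in\mathbb R^3$. We denote by $\rho,u,\theta$ the density, velocity and temperature of the gas. The distribution function of the particles is written as $F=Ng$, where $N>0$ is their mean density. With a drag coefficient $\nu>0$, the model of \cite{BBFGLLM} reads
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\rho(\partial_tu+u\cdot\nabla u)+R\nabla(\rho\theta)=\nu N\,m[g,u],\\
&\Cv\rho(\partial_t\theta+u\cdot\nabla\theta)+R\rho\theta\dv u=\nu N\,q[g,u,\theta],\\
&\partial_tg+v\cdot\nabla g=\nu L_{u,\theta}g,\\
&(\rho,u,\theta,g)|_{t=0}=(\rho_0,u_0,\theta_0,g_0),
\end{aligned}\right.
\end{equation}
where $\nabla=\nabla_x$ and
\begin{gather*}
L_{u,\theta}g=\dv_v\big((v-u)g+\theta\nabla_vg\big),\\
m[g,u]=\int(v-u)g\dd v,\qquad q[g,u,\theta]=\int(|v-u|^2-3\theta)g\dd v.
\end{gather*}
The constants $R,\Cv>0$ are fixed, and $\gamma=1+R/\Cv$. The inviscid system of \cite{LNX} corresponds to $\nu=N=1$. The particles feel the drag at the rate $\nu$, whereas the gas feels it at the rate $\nu N$. We write
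\[
\Lambda:=\nu N,\qquad \delta:=1/\Lambda,\qquad \rho_*:=\int\rho_0\dd x,\qquad M(v):=(2\pi)^{-3/2}e^{-|v|^2/2}.
\]
The two masses, the total momentum and the total energy,
\begin{equation}\label{cons}
\int\rho,\qquad \iint g,\qquad \int\rho u+N\iint vg,\qquad \int\rho\Big(\Cv\theta+\frac{|u|^2}2\Big)+\frac N2\iint|v|^2g,
\end{equation}
are conserved. They determine a unique constant equilibrium $(\rho_*,u_\infty,\theta_\infty,M_\infty)$, where $M_\infty$ is the Maxwellian with velocity $u_\infty$ and temperature $\theta_\infty$.

We call the data \emph{regular} if they are smooth, $\rho_0,\theta_0>0$, $g_0\ge0$, and for some $\beta>0$ every derivative of $g_0$ is $O(e^{-\beta|v|^2})$. We call them \emph{admissible} if in addition $g_0>0$ and
\begin{equation}\label{norm}
\iint(1,v,|v|^2)g_0\dd x\dd v=(1,0,3).
\end{equation}
Condition \eqref{norm} only fixes the value of $N$, the Galilean frame and the unit of velocity. For functions of $(x,v)$ we use the norms
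\[
\|G\|_{k,\beta}^2:=(2\pi)^{3/2}\sum_{|\alpha|\le k}\iint|\partial_x^\alpha G|^2e^{\beta|v|^2}\dd x\dd v .
\]
Every admissible $g_0$ satisfies, for some $K\ge4$,
\begin{equation}\label{classK}
\sum_{j\le2}\|\nabla_v^jg_0\|_{10,1/K}\le K,\qquad g_0\ge1/K\quad\text{on }\T\times\{|v|\le1\}.
\end{equation}

\subsection{Main results}
The first theorem places no restriction on the size of the data of either phase.

\begin{thm}\label{T1}
Let $(\rho_0,u_0,\theta_0,g_0)$ be admissible. There is $\nu_0\in(0,1]$, depending only on $g_0$, with the following property. For every $\nu\in(0,\nu_0]$ there is $N_0$ such that, for all $N\ge N_0$, problem \eqref{sys} has a unique global smooth solution. It satisfies $\rho,\theta>0$, $g\ge0$ and
\begin{equation}\label{decay}
\|(\rho-\rho_*,u-u_\infty,\theta-\theta_\infty)(t)\|_{H^3}+\|g(t)-M_\infty\|_{3,c}\le Ce^{-c\min\{\nu,\delta\}t},
\end{equation}
where $C,c>0$ do not depend on $N$ and $t$. Moreover:
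\begin{itemize}
\item[(i)] If \eqref{classK} holds and $\|\nabla g_0\|_{8,1/K}\le\eps(K)$, for a suitable $\eps(K)>0$, then one can take $\nu_0=1$.
\item[(ii)] If $g_0=M$, then one can take $\nu_0=1$ and $N_0=\Lambda_0/\nu$. In this case $\Lambda_0$, $C$ and $c$ depend only on an upper bound for $\|(\log\rho_0,u_0,\log\theta_0)\|_{H^6}$.
\end{itemize}
\end{thm}

We deduce Theorem \ref{T1} from a description of the solution which is uniform in time. When $\Lambda\to\infty$, the gas adopts the velocity and the temperature of the particles. Formally, the particles then solve the conservative nonlinear Fokker-Planck equation
\begin{equation}\label{FP}
\partial_t\bar g+v\cdot\nabla\bar g=\nu L_{U,\Theta}\bar g,\qquad (n,nU,3n\Theta):=\int(1,v,|v-U|^2)\bar g\dd v .
\end{equation}
For $K\ge4$, we call a nonnegative global solution of \eqref{FP} \emph{$K$-relaxing} if $n,\Theta\ge1/K$ and
\begin{equation}\label{relax}
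\sum_{j\le2}\|\nabla_v^j(\bar g(t)-M)\|_{7,\beta_K(t)}\le Ke^{-t/K},\qquad
\beta_K(t):=\begin{cases}1/K,&t<K,\\ 1/2,&t\ge K.\end{cases}
\end{equation}
Such a solution is also $K'$-relaxing for $K'\ge K$. It need not be close to $M$ at finite times.

Three profiles are attached to $\bar g$ and to the data of the gas. The initial layer $(u^I,\theta^I)(\tau,x)$ solves
\begin{equation}\label{layer}
\begin{gathered}
\rho_0\partial_\tau u^I=-n(0)u^I,\qquad \Cv\rho_0\partial_\tau\theta^I=n(0)(|u^I|^2-3\theta^I),\\
(u^I,\theta^I)|_{\tau=0}=(u_0-U(0),\theta_0-\Theta(0)).
\end{gathered}
\end{equation}
The transported density $\bar\rho(t,x)$ and the filtering density $\varrho(s,x)$ solve
\begin{align}
\partial_t\bar\rho+\dv(\bar\rho U)&=0,&\bar\rho|_{t=0}&=\rho_0,\label{transp}\\
\partial_s\varrho-R\dv(\varrho\nabla\varrho)&=0,&\varrho|_{s=0}&=\bar\rho_\infty:=\lim_{t\to\infty}\bar\rho(t).\label{PME}
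\end{align}
With $p(t):=R(\varrho(\delta t)-\rho_*)$, we set
\begin{equation}\label{app}
\begin{aligned}
\rho^a&=\bar\rho(t)-\bar\rho_\infty+\varrho(\delta t),&\qquad u^a&=U(t)+u^I(\Lambda t)-\delta\nabla p,\\
\theta^a&=\Theta(t)+\theta^I(\Lambda t),&g^a&=\bar g-N^{-1}pM .
\end{aligned}
\end{equation}

\begin{thm}\label{T2}
For every $K\ge4$ there are $\Lambda_0,C,c>0$ such that the following holds. Let $0<\nu\le2$ and $\nu N\ge\Lambda_0$, and let $\bar g$ be a $K$-relaxing solution of \eqref{FP}. Consider regular data whose conserved quantities \eqref{cons} are those of $(\rho_*,0,1,M)$ and which satisfy
\[
\|(\log\rho_0,u_0,\log\theta_0)\|_{H^6}\le K,\qquad \|g_0-\bar g(0)\|_{3,1/K}\le K/N .
\]
Then the smooth solution of \eqref{sys} is global, and
\begin{gather}
\|(\rho-\rho^a,u-u^a,\theta-\theta^a)(t)\|_{H^3}^2+N\|(g-g^a)(t)\|_{3,c}^2\le C\delta e^{-c\min\{\nu,\delta\}t},\label{err1}\\
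\int_0^\infty\|(u-u^a,\theta-\theta^a)(t)\|_{H^3}^2\dd t\le C\delta^2.\label{err2}
\end{gather}
\end{thm}

\begin{rem}
In the slow time $s=\delta t$, estimate \eqref{err2} says that $\Lambda(u-U-u^I)+R\nabla\varrho=O(\delta^{1/2})$ in $L^2({\rm d}s;H^3)$. This is Darcy's law for the motion of the gas relative to the cloud.
\end{rem}

The next theorem shows that $\nu N$ cannot be taken small.

\begin{thm}\label{T3}
Consider admissible data which depend on $x$ only through $x_1$, with $u_0=(u_{0,1},0,0)$ and $g_0$ even in $v_2$ and in $v_3$. Assume that $\theta_0\rho_0^{1-\gamma}$ is constant, that $(\rho_0,u_0)$ is not constant, and that
\begin{equation}\label{novac}
\max\Big(u_{0,1}-\frac{2\sqrt{\gamma R\theta_0}}{\gamma-1}\Big)<\min\Big(u_{0,1}+\frac{2\sqrt{\gamma R\theta_0}}{\gamma-1}\Big).
\end{equation}
There are $\Lambda_1,T_\sharp>0$, depending only on the data, such that if $0<\nu\le1$ and $\nu N\le\Lambda_1$, then the lifespan $T^*$ of the smooth solution is at most $T_\sharp$. The functions $\rho^{\pm1},\theta^{\pm1},u,g$ are bounded on $[0,T^*)$, and
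\[
\lim_{t\uparrow T^*}\|\partial_{x_1}(\rho,u,\theta)(t)\|_{L^\infty}=\infty .
\]
\end{thm}

Condition \eqref{novac} keeps the solution away from vacuum. It holds, for instance, whenever $u_0=0$. For unit drag coefficient, the two results identify the critical length scale.

\begin{cor}\label{C4}
Let $\nu=1$ and $g_0=M$. Take $(\rho_0,u_0,\theta_0)(jx)$ as data for the gas, where $j\ge1$ is an integer and the profile is smooth with $\rho_0,\theta_0>0$. If $j\le N/\Lambda_0$, the solution is global. If the profile is as in Theorem \ref{T3} and $j\ge N/\Lambda_1$, a shock forms in finite time.
\end{cor}

Indeed, this solution is obtained by evaluating at $(jt,jx,v)$ the solution with drag coefficient $1/j$ and data $(\rho_0,u_0,\theta_0,M)$.

\begin{rem}
We point out the limits of these results. They concern the torus. The number $N_0$ depends on the data, as it must by Corollary \ref{C4}. The bounds on $\nu N$ in Theorems \ref{T1} and \ref{T3} are shown to match in order, as $\nu\to0$, only for $g_0=M$. The restriction $\nu\le\nu_0$ is used only to produce a relaxing solution of \eqref{FP}, an equation in which the gas does not appear. Theorem \ref{T2} applies to every relaxing solution.
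\end{rem}

\subsection{Strategy of the proofs}
The solution evolves on the three time scales $\Lambda^{-1}$, $1$ and $\Lambda$. The density of the gas stays far from a constant for a time of order $\Lambda$, and during all this time its pressure pushes the cloud. Since nothing holds the cloud in place, this force has to be balanced by the partial pressure of the particles. The corrector $-N^{-1}pM$ in \eqref{app} does so, and it makes the kinetic residual of size $N^{-1}$ in $L^1(0,\infty)$. The layer \eqref{layer} is of the type used for hyperbolic relaxation systems in \cite{Yong}.

There are three obstacles to the stability of \eqref{app}. First, the usual space $L^2(M^{-1}{\rm d}v)$ is not preserved where $\theta>2$. We start with a weak Gaussian weight and let it grow to $M^{-1}$ once the temperature has settled. Second, commutators of the stiff terms with the large density are as large as the dissipation. We make them small by giving each derivative a weight $\lambda\ll1$. Third, the cancellation between the two phases used in \cite{MW,LNX} is not available far from equilibrium. We therefore use two energies. In the first one the kinetic error has a small coefficient and no cancellation is needed. The price is a growth rate $O(\nu)$, which we pay only for a time $O(1/\nu)$. The second one has no growth. It relies on the fact that the exchange terms of all the equations are generated by a single flux in $v$.

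Large relaxing solutions of \eqref{FP} come from phase mixing. When $\nu$ is small, $U$ and $\Theta$ become almost constant before the collisions have had time to act. For the shock, we follow the Riccati argument of Lax \cite{Lax} and John \cite{John}. The new point is to control $\partial_{x_1}g$ up to the singularity in spite of the source $\partial_{x_1}\theta\,\Delta_vg$. A Bernstein-type estimate bounds it by the power $3/4$ of the gradient of the gas.

\subsection{Outline of the paper}
Section 2 contains the linear estimates and the local theory. Relaxing solutions are constructed in Section 3, and the approximate solution is studied in Section 4. Theorems \ref{T2} and \ref{T1} are proved in Section 5, and Theorem \ref{T3} in Section 6.

\section{Preliminaries}

\subsection{Notations and analytic tools}
We write $\partial^\alpha=\partial_x^\alpha$ and denote by $\langle\cdot,\cdot\rangle$ and $|\cdot|_2$ the inner product and the norm of $L^2_v$. All constants may depend on $R$ and $\Cv$. Throughout the paper, $0<\nu\le2$.

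Given an integer $k\ge3$ and $\lambda\in(0,1]$, we put
\[
(h,h')_\lambda:=\sum_{|\alpha|\le k}\lambda^{2|\alpha|}(\partial^\alpha h,\partial^\alpha h')_{L^2},\qquad \nm{h}^2:=(h,h)_\lambda,\qquad
\nm{G}_\beta^2:=\sum_{|\alpha|\le k}\lambda^{2|\alpha|}\|\partial^\alpha G\|_{0,\beta}^2 .
\]
Here $L^2$ is $L^2_x$ or $L^2_{x,v}$. Note that $\nm{\sqrt Mf}_{1/2}=\nm{f}$. In dimension three, multiplication maps $H^i\times H^j$ into $L^2$ when $i,j\ge0$ and $i+j\ge2$. Leibniz's rule therefore gives $\|[\partial^\alpha,\phi]h\|_{L^2}\le C\|\nabla\phi\|_{H^{k-1}}\|h\|_{H^{|\alpha|-1}}$ for $1\le|\alpha|\le k$. Consequently, with $C$ independent of $\lambda$,
\begin{equation}\label{comm}
\begin{gathered}
\sum_{|\alpha|\le k}\lambda^{|\alpha|}\|[\partial^\alpha,\phi]h\|_{L^2}\le C\lambda\|\nabla\phi\|_{H^{k-1}}\nm{h},\\
\sum_{|\alpha|\le k}\lambda^{|\alpha|}\|[\partial^\alpha,\phi]\nabla h\|_{L^2}\le C\|\nabla\phi\|_{H^{k-1}}\nm{h},\qquad \nm{\phi h}\le C\|\phi\|_{H^k}\nm{h}.
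\end{gathered}
\end{equation}
In these inequalities, one of $\phi,h$ may take values in a weighted $L^2_v$ space.

In the variable $W=(\log\rho,u,\theta)$, the first three equations of \eqref{sys} become
\begin{equation}\label{hyp}
\partial_tW+\sum_j\mathsf A_j(u,\theta)\partial_jW=\frac\Lambda\rho\Big(0,m,\frac q{\Cv}\Big),\qquad
\mathsf A_j=u_j\mathbb I_5+\begin{pmatrix}0&{\rm e}_j^\top&0\\ R\theta{\rm e}_j&0&R{\rm e}_j\\ 0&(\gamma-1)\theta{\rm e}_j^\top&0\end{pmatrix},
\end{equation}
where $({\rm e}_j)$ is the canonical basis of $\mathbb R^3$. The matrices $\mathsf A_j$ are affine in $(u,\theta)$. They are symmetrized by
\[
\mathsf S:=\rho\,{\rm diag}\big(R,\ \theta^{-1}\mathbb I_3,\ \Cv\theta^{-2}\big),
\]
which is the symmetrizer used in \cite{LNX}, multiplied by $\rho$.

\subsection{The linear Fokker-Planck equation with a large temperature}
For $\beta_0\in(0,\frac14]$ and $T_0\ge0$, let
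\begin{equation}\label{weight}
\beta(t):=\min\Big\{\frac12,\ \beta_0e^{\nu(t-T_0)_+/4}\Big\},\qquad T_1:=T_0+\frac4\nu\log\frac1{2\beta_0}.
\end{equation}
Thus $\beta(t)=\frac12$ for $t\ge T_1$, and $T_1\ge1/\nu$. We say that this weight is \emph{adapted} to $\theta$ if $\beta_0\theta\le\frac12$ for $t\le T_0$ and $\theta\le\frac54$ for $t\ge T_0$. In that case
\begin{equation}\label{adapt}
\beta-\theta\beta^2-\frac{\beta'}{2\nu}\ge\frac\beta4 .
\end{equation}

\begin{lem}\label{Lkin}
Let $k\ge3$, $\|(u,\theta)\|_{H^k}\le B$ and $\theta,\beta_0\ge1/B$, and let the weight be adapted to $\theta$. There are $\lambda_0,c,C>0$, depending only on $k$ and $B$, such that for $\lambda\le\lambda_0$ the solution of
\[
\partial_tG+v\cdot\nabla G-\nu L_{u,\theta}G=\nu\dv_vH+S
\]
satisfies
\[
\ddt\nm{G}_\beta^2+c\nu\nm{\nabla_vG}_\beta^2\le C\nu\big(\nm{G}_\beta^2+\nm{H}_\beta^2\big)+2\nm{S}_\beta\nm{G}_\beta .
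\]
Moreover, $\nm{G}_\beta\le C\nm{\nabla_vG}_\beta$.
\end{lem}

\begin{proof}
Put $h=e^{\beta|v|^2/2}G$. The last assertion follows from
\[
|e^{\beta|v|^2/2}\nabla_vG|_2^2=|\nabla_vh-\beta vh|_2^2=|\nabla_vh|_2^2+\beta^2|vh|_2^2+3\beta|h|_2^2 .
\]
Multiplying the equation by $e^{\beta|v|^2}G$ and integrating, we find
\begin{align*}
&\frac12\ddt\iint h^2+\nu\iint\Big\{\theta|\nabla_vh|^2+\Big(\beta-\theta\beta^2-\frac{\beta'}{2\nu}\Big)|v|^2h^2\Big\}\\
&\qquad=\nu\iint\Big(\frac32+\beta u\cdot v\Big)h^2+\iint e^{\beta|v|^2/2}\big\{Sh-\nu H\cdot(\nabla_vh+\beta vh)\big\}.
\end{align*}
By \eqref{adapt} and Young's inequality, this gives the estimate without $x$-derivatives. The function $\partial^\alpha G$ solves the same equation with $S$ replaced by $\partial^\alpha S$ and $H$ replaced by $\partial^\alpha H-[\partial^\alpha,u]G+[\partial^\alpha,\theta]\nabla_vG$. By \eqref{comm}, the commutators contribute at most $C\lambda^2\nu\nm{\nabla_vG}_\beta^2$ to the weighted sum over $\alpha$. This is absorbed when $\lambda$ is small.
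\end{proof}

Applied to Fourier-Hermite Galerkin approximations of $h$, the estimate also produces a solution in the weighted class. By uniqueness in a weaker weight, the finiteness of these norms is thus inherited from the data. We use this without further comment. Velocity derivatives are estimated by the same lemma, since
\begin{equation}\label{vder}
[\partial_{v_i},\ \partial_t+v\cdot\nabla-\nu L_{u,\theta}]=\partial_{x_i}-\nu\partial_{v_i}.
\end{equation}

\subsection{Macro-micro decomposition}
Let $A=\nabla_v+\frac v2$ and $A^*=-\nabla_v+\frac v2$. For $G=\sqrt Mf$ we have
\[
vG+\nabla_vG=\sqrt M\,Af,\qquad \nabla_vG=-\sqrt M\,A^*f,\qquad |A^*f|_2^2=|Af|_2^2+3|f|_2^2 .
\]
The operator $A^*\cdot A$ has spectrum $\{0,1,2,\dots\}$, and its kernel is spanned by $\sqrt M$. We denote by
\[
\bP f=\big(a+b\cdot v+\omega(|v|^2-3)\big)\sqrt M
\]
the orthogonal projection in $L^2_v$ onto the functions of this form, and we put $f^\perp=f-\bP f$.

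The following lemma combines the damped modes of \cite{MW,LNX} with a compensating functional in the manner of Kawashima \cite{Kaw} and Guo \cite{Guo}. No equation is assumed for $w$ and $z$.

\begin{lem}\label{Lhypo}
Let $w(t,x)\in\mathbb R^3$ and $z(t,x)\in\mathbb R$, and suppose that
\begin{equation}\label{XY}
\partial_tf+v\cdot\nabla f+\nu A^*\cdot(X+Y)=S,\qquad X:=Af-(w+zv)\sqrt M .
\end{equation}
There is a quadratic form $\mathcal H$ with $\frac12\nm{f}^2\le\mathcal H(f)\le2\nm{f}^2$ such that, with absolute constants,
\begin{align*}
&\frac12\ddt\mathcal H(f)+\nu\big(X,(w+zv)\sqrt M\big)_\lambda+c\nu\big(\nm{A^*f}^2+\nm{(w,z)}^2\big)\\
&\qquad\le C\nu\Big(\nm{Y}^2+\Big|\int\bP f\dd x\Big|_2^2\Big)+C\nm{S}\,\nm{f}.
\end{align*}
\end{lem}

\begin{proof}
Since $A\bP f=(b+2\omega v)\sqrt M$, orthogonality gives $|X|_2^2=|b-w|^2+3|2\omega-z|^2+|Af^\perp|_2^2$. Hence
\begin{equation}\label{coerc}
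|f^\perp|_2\le|X|_2,\qquad |A^*f|_2+|(w,z)|\le C(|X|_2+|\bP f|_2).
\end{equation}
Testing \eqref{XY} with $f$, we get
\begin{equation}\label{basic}
\frac12\ddt\nm{f}^2+\nu\big(X,(w+zv)\sqrt M\big)_\lambda+\nu\nm{X}^2=-\nu(Y,Af)_\lambda+(S,f)_\lambda .
\end{equation}

It remains to recover $\bP f$. Let $h=\hat f(t,\xi,\cdot)$ be a Fourier coefficient with $\xi\ne0$. Rotate the velocities so that $v\cdot\xi=|\xi|v_1$. Let $a,b,\omega$ now be the coefficients of $\bP h$, and write $[\psi]=\int h\psi\sqrt M\dd v$. For a polynomial $\psi$,
\[
\partial_t[\psi]=-i|\xi|[v_1\psi]+O(|\hat X|_2+|\hat Y|_2+|\hat S|_2).
\]
For $\psi=v_1(|v|^2-5)$, $v_1^2-v_2^2$, $v_1v_j$ $(j=2,3)$, $v_1$ and $1$, the moment $[v_1\psi]$ equals respectively
\[
10\omega,\qquad 2b_1,\qquad b_j,\qquad a+2\omega,\qquad b_1,
\]
up to $O(|h^\perp|_2)$. For the first three kinds of $\psi$ we also have $[\psi]=O(|h^\perp|_2)$. Therefore
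\[
\mathcal B_\xi:=\frac1{|\xi|}{\rm Im}\Big([v_1(|v|^2-5)]\bar\omega+[v_1^2-v_2^2]\bar b_1+\sum_{j=2,3}[v_1v_j]\bar b_j+b_1\bar a\Big)
\]
satisfies $|\mathcal B_\xi|\le C|h|_2^2$ and, by \eqref{coerc},
\[
\ddt\mathcal B_\xi+10|\omega|^2+|b|^2+|a|^2+2{\rm Re}(\omega\bar a)\le C(|\hat X|_2+|\hat Y|_2+|\hat S|_2)|h|_2 .
\]
The quadratic form on the left is at least $c|\bP h|_2^2$. Put $\mathcal B=\sum_{\xi\ne0}\sum_{|\alpha|\le k}\lambda^{2|\alpha|}|\xi^\alpha|^2\mathcal B_\xi$. By Young's inequality,
\[
\ddt\mathcal B+c\nm{\bP f}^2\le C\Big(\nm{X}^2+\nm{Y}^2+\Big|\int\bP f\dd x\Big|_2^2+\nm{S}\,\nm{f}\Big).
\]
We take $\mathcal H=\nm{f}^2+\kappa\nu\mathcal B$ with a small absolute constant $\kappa$, and conclude by \eqref{coerc} and \eqref{basic}.
\end{proof}

\subsection{Local existence and continuation}

\begin{lem}\label{Lloc}
For regular data, \eqref{sys} has a unique maximal smooth solution on an interval $[0,T^*)$ such that $\rho,\theta>0$, $g\ge0$, and all derivatives of $g$ have Gaussian decay, uniformly on compact time intervals. If $T^*<\infty$, then for every $\beta>0$,
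\begin{equation}\label{crit}
\sup_{t<T^*}\|(\log\rho,u,\log\theta)\|_{W^{1,\infty}}+\int_0^{T^*}\Gamma_\beta(t)\dd t=\infty,\qquad \Gamma_\beta:=\sup_x\int|\nabla_vg|^2e^{\beta|v|^2}\dd v .
\end{equation}
For $g_0\ge0$ satisfying \eqref{classK}, equation \eqref{FP} has a local solution with datum $g_0$. It continues as long as $\|\bar g\|_{9,\beta}$ stays bounded for some $\beta>0$ and $n,\Theta$ stay bounded away from zero.
\end{lem}

\begin{proof}
We use the standard iteration (cf. \cite{Majda,BD}), with a constant weight $\beta$ so small that $\beta\theta\le\frac12$. At each step one solves the linear symmetric hyperbolic system obtained from \eqref{hyp} and the linear kinetic equation. The coefficients and the sources are taken from the previous step. Since $m$ and $q$ contain no derivatives, the hyperbolic energy estimate and Lemma \ref{Lkin} bound $\|W\|_{H^k}+\|g\|_{k,\beta}$ on a short time interval, for $k\ge4$. By \eqref{vder}, $\|\nabla_vg\|_{k-1,\beta}$ is bounded as well. The difference of two kinetic equations has the source $\nu\dv_vH$ with $H=-(u-u')g+(\theta-\theta')\nabla_vg$, and $\|H\|_{0,\beta}\le C\|(u-u',\theta-\theta')\|_{L^2}$. So the iteration contracts in the norms without derivatives, and the same estimate gives uniqueness. The sign of $g$ follows from the maximum principle. The argument for \eqref{FP} is identical, with $(U,\Theta)$ in place of $(u,\theta)$.

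Suppose now that the left side of \eqref{crit} is finite, and decrease $\beta$ so that $\beta\theta\le\frac12$ on $[0,T^*)$. We repeat the energy estimates, replacing \eqref{comm} by Moser's inequality \cite[Proposition 2.1]{Majda},
\[
\|[\partial^\alpha,\phi]h\|_{L^2}\le C\big(\|\nabla\phi\|_{L^\infty}\|h\|_{H^{|\alpha|-1}}+\|\phi\|_{H^{|\alpha|}}\|h\|_{L^\infty_x}\big).
\]
In the kinetic estimate the first term is absorbed as before, and the second one contributes $C\Gamma_\beta\|W\|_{H^k}^2$. Also $\|(m,q)/\rho\|_{H^k}^2\le C(\|g\|_{k,\beta}^2+\Gamma_\beta\|W\|_{H^k}^2)$. Hence a quantity equivalent to $1+\|W\|_{H^k}^2+\|g\|_{k,\beta}^2$ grows at a rate at most $C_k(1+\Gamma_\beta)$. It stays bounded for each $k$, and so do the velocity derivatives by \eqref{vder}. This proves both the persistence of smoothness and \eqref{crit}.
\end{proof}

\section{Large relaxing solutions of the limit kinetic equation}

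Global weak solutions of equations of the type \eqref{FP} were constructed in \cite{CHY}. We need smooth solutions which converge to $M$. The weakly inhomogeneous case below follows the pattern of Arkeryd, Esposito and Pulvirenti \cite{AEP} for the Boltzmann equation. For phase mixing in a weakly collisional gas near equilibrium, see \cite{BCD}.

\begin{prop}\label{PFP}
For every $K\ge4$ there is $\eps=\eps(K)\in(0,1)$ with the following property. Let $g_0\ge0$ satisfy \eqref{norm} and \eqref{classK}, and assume that
\[
\nu\le\eps\qquad\text{or}\qquad\|\nabla g_0\|_{8,1/K}\le\eps .
\]
Then \eqref{FP} has a $K'$-relaxing solution with datum $g_0$. Here $K'$ depends only on $K$ and on a positive lower bound for $\nu$.
\end{prop}

\begin{proof}
In Steps 1--3 the constants do not depend on $\nu$.

\emph{Step 1. Solutions close to $M$.}
Let $\bar g=M+\sqrt Mf$ solve \eqref{FP}. The relations \eqref{norm} are preserved, so $\int\bP f\dd x=0$. Equation \eqref{XY} holds with
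\[
(w,z)=(U,\Theta-1),\qquad Y=-wf-zA^*f,\qquad S=0,
\]
because $\sqrt M(X+Y)=(v-U)\bar g+\Theta\nabla_v\bar g$. By the definition of $U$ and $\Theta$, this identity also gives $\langle X+Y,\sqrt M\rangle=0$ and $\langle X+Y,v\sqrt M\rangle=0$. Hence $(X,(w+zv)\sqrt M)_\lambda=-(Y,(w+zv)\sqrt M)_\lambda$. Take $k=9$ and $\lambda=1$. If $\nm{f}$ is small, then $\nm{Y}\le C\nm{f}\,\nm{A^*f}$, and Lemma \ref{Lhypo} yields
\begin{equation}\label{small}
\ddt\mathcal H(f)+c\nu\|\nabla_v(\bar g-M)\|_{9,1/2}^2\le0 .
\end{equation}
By continuity, there is an absolute constant $\eps_1>0$ such that, once $\|\bar g-M\|_{9,1/2}\le\eps_1$, the solution is global. From that time on it satisfies \eqref{small} and $|n-1|+|\Theta-1|\le\frac14$.

\emph{Step 2. The linear flow.}
Let $g^L$ solve $\partial_tg^L+v\cdot\nabla g^L=\nu L_{0,1}g^L$ with datum $g_0$, and put
\[
\mu(t):=\Big\|\int(1,v,|v|^2)g^L(t)\dd v-(1,0,3)\Big\|_{H^9}.
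\]
The function inside this norm has zero mean by \eqref{norm}. The Fourier transform of $g^L$ in $(x,v)$ is
\[
\hat g^L(t,\xi,\eta)=\hat g_0(\xi,\eta_t)e^{-Q},\qquad \eta_s=e^{-\nu s}\eta+\frac{1-e^{-\nu s}}\nu\xi,\qquad Q=\nu\int_0^t|\eta_s|^2\dd s .
\]
We have $Q\ge0$ and $0\le\nabla_\eta^2Q\le\mathbb I_3$, so $|\nabla_\eta Q|^2\le2Q$. Thus the $\eta$-derivatives of $e^{-Q}$ of order at most two are bounded. The moments are the derivatives at $\eta=0$, where $|\eta_t|\ge c\min\{t,1/\nu\}$ for $\xi\ne0$. Integrating by parts once in $v$ in $\hat g_0$, we obtain
\begin{equation}\label{mix}
\mu(t)\le C\min\big\{\|\nabla g_0\|_{8,1/K},\ \nu+(1+t)^{-1}\big\}.
\end{equation}
Under either assumption of the proposition, $\mu(t)\le C(\eps+(1+t)^{-1})$ for all $t$, and $\mu(t)\le C\eps$ for $t\ge1/\nu$.

By comparison, $g^L$ dominates the homogeneous solution with datum $K^{-1}\mathbf 1_{|v|\le1}$, which is
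\[
K^{-1}e^{3\nu t}\int\mathbf 1_{\{|e^{\nu t}v+(e^{2\nu t}-1)^{1/2}v'|\le1\}}M(v')\dd v' .
\]
On $|v|\le\frac12$ this function is positive, and it has positive limits as $\nu t\to0$ and as $\nu t\to\infty$. So $g^L\ge c$ there. The density $n^L$ and the temperature $\Theta^L$ of $g^L$ therefore lie between two positive constants depending only on $K$.

For small $\eps$, choose $T_0=T_0(K)$ such that $\Theta^L\le\frac98$ for $t\ge T_0$. Choose $\beta_0=\beta_0(K)\le1/K$ with $\beta_0(\sup\Theta^L+1)\le\frac12$, and let $\beta(t)$ and $T_1$ be given by \eqref{weight}. Since $\nu T_1\le C$, Lemma \ref{Lkin} gives $\|g^L(T_1)\|_{10,1/2}\le C$. For $t\ge T_1$, the spectral gap of $A^*\cdot A$ gives
\[
\ddt\|g^L-M\|_{9,1/2}^2+2\nu\|g^L-M\|_{9,1/2}^2\le C\nu\mu^2\le C\nu\eps^2 .
\]
So, for small $\eps$, there is $T_2\in[T_1,C/\nu]$ with $\|g^L(T_2)-M\|_{9,1/2}\le\eps_1/2$. By Lemma \ref{Lkin} and \eqref{vder},
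\begin{equation}\label{gL}
\sup_{t\le T_2}\|g^L\|_{10,\beta}^2+\nu\int_0^{T_2}\|\nabla_vg^L\|_{10,\beta}^2\dd t\le C,\qquad
\sup_{t\le\min\{\tau,T_2\}}\|\nabla_vg^L\|_{9,\beta}\le C_\tau
\end{equation}
for every $\tau\ge1$.

\emph{Step 3. The nonlinear flow up to the time $T_2$.}
Let $G=\bar g-g^L$. Fix $\eps_2=\eps_2(K)\le\eps_1/2$ so small that $\|G\|_{9,\beta}\le\eps_2$ implies $n,\Theta\ge c$ and $|\Theta-\Theta^L|\le\frac18$. As long as this bound on $G$ holds, the weight is adapted to $\Theta$, and $\|(U,\Theta-1)\|_{H^9}\le C(\mu+\|G\|_{9,\beta})$. We apply Lemma \ref{Lkin} with coefficients $(U,\Theta)$, $k=9$ and $H=-Ug^L+(\Theta-1)\nabla_vg^L$:
\[
\ddt\nm{G}_\beta^2\le C\nu\big(1+\|\nabla_vg^L\|_{9,\beta}^2\big)\nm{G}_\beta^2+C\nu\mu^2\|\nabla_vg^L\|_{9,\beta}^2 .
\]
Since $G(0)=0$, Gronwall's inequality and \eqref{gL} give, for $t\le T_2$,
\[
\|G(t)\|_{9,\beta}^2\le C\nu\int_0^{T_2}\mu^2\|\nabla_vg^L\|_{9,\beta}^2\dd t .
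\]
If $\|\nabla g_0\|_{8,1/K}\le\eps$, the right side is at most $C\eps^2$ by \eqref{mix}. If $\nu\le\eps$, we split the integral at a time $\tau$ and bound it by $C_\tau\eps+C(\eps+\tau^{-1})^2$. We choose first $\tau$ large and then $\eps$ small. In both cases $\|G\|_{9,\beta}\le\eps_2/2$. By continuity the solution exists on $[0,T_2]$, and $\|\bar g(T_2)-M\|_{9,1/2}\le\eps_1$. Step 1 then applies.

\emph{Step 4. Velocity derivatives.}
The constants may now depend on a lower bound for $\nu$. Put $G_j=\nabla_v^j(\bar g-M)$. We claim that, for some $c_1>0$ and $j=0,1,2$,
\begin{equation}\label{induct}
\sup_{t\ge0}e^{c_1t}\|G_j\|_{9-j,\beta}^2+\int_0^\infty e^{c_1t}\|G_{j+1}\|_{9-j,\beta}^2\dd t\le C .
\end{equation}
For $j=0$ this follows from Lemma \ref{Lkin} on $[0,T_2]$ and from \eqref{small} afterwards. The function $G_0$ solves the linear equation with coefficients $(U,\Theta)$ and source $\nu(U\cdot v+(\Theta-1)(|v|^2-3))M$. For $j=1,2$, Lemma \ref{Lkin} with $k=9-j$ and \eqref{vder} therefore give
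\[
\ddt\nm{G_j}_\beta^2+c\nm{G_{j+1}}_\beta^2\le C\big(\|G_j\|_{9-j,\beta}^2+\|G_{j-1}\|_{10-j,\beta}^2+\|G_0\|_{9,\beta}^2\big).
\]
By \eqref{induct} for the smaller indices, the right side is integrable against $e^{c_1t}$. This proves \eqref{induct}, and \eqref{relax} follows for $K'$ large.
\end{proof}

\section{The approximate solution}

In this section and the next one we work under the assumptions of Theorem \ref{T2}. The constants $c,C$ depend only on $K$, and $\delta$ is small in terms of $K$. Note that $1/N=\nu\delta\le2\delta$. We write
\[
\e_1=e^{-c\Lambda t}\ \le\ \e_2=e^{-ct}\ \le\ \e_3=e^{-c\delta t},\qquad \varphi:=\Lambda\e_1+\e_2+\delta\e_3 .
\]
The constant in these exponents is decreased finitely many times in this section and is fixed afterwards. The important property is that $\int_0^\infty\varphi\dd t\le C$.

\subsection{The profiles}
By \eqref{relax} and the local conservation laws of \eqref{FP},
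\[
\|(n-1,U,\Theta-1)\|_{H^7}+\|\partial_t(n,U,\Theta)\|_{H^6}\le C\e_2 .
\]
The method of characteristics and the $H^6$ estimate for \eqref{transp} give $c\le\bar\rho\le C$ and $\|\bar\rho\|_{H^6}\le C$. Hence $\bar\rho_\infty$ exists, it obeys the same bounds, its mean is $\rho_*$, and
\[
\|\partial_t\bar\rho\|_{H^5}+\|\bar\rho-\bar\rho_\infty\|_{H^5}\le C\e_2 .
\]

By the maximum principle, the solution of \eqref{PME} stays between $\min\bar\rho_\infty$ and $\max\bar\rho_\infty$. The equation is thus uniformly parabolic. We use two classical estimates \cite[Chapters III--V]{LSU}. The De Giorgi-Nash estimate bounds a H\"older norm of $\varrho$. Schauder's estimate for $\partial_s\varrho^2=R\varrho\Delta\varrho^2$ then bounds $\|\varrho(s)\|_{C^2}$. Both bounds are uniform in $s$ and depend only on $K$, so the solution is global. The $L^2$ estimate and Poincar\'e's inequality give $\|\varrho-\rho_*\|_{L^2}\le Ce^{-cs}$. By Moser's inequality and interpolation,
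\[
\frac{\rm d}{{\rm d}s}\|\nabla^6\varrho\|_{L^2}^2+c\|\nabla^7\varrho\|_{L^2}^2\le C\|\nabla\varrho\|_{L^\infty}^2\|\nabla^6\varrho\|_{L^2}^2\le\frac c2\|\nabla^7\varrho\|_{L^2}^2+C\|\varrho-\rho_*\|_{L^2}^2 .
\]
It follows that
\begin{equation}\label{pest}
\int p\dd x=0,\qquad \|p\|_{H^6}\le C\e_3,\qquad \|\partial_tp\|_{H^4}\le C\delta\e_3,\qquad \|\varrho(\delta t)-\bar\rho_\infty\|_{H^4}\le C\delta t .
\end{equation}

Finally, \eqref{layer} is a triangular system of linear differential equations with damping rates bounded below. Hence $\|(u^I,\theta^I,\partial_\tau u^I,\partial_\tau\theta^I)(\Lambda t)\|_{H^6}\le C\e_1$. Since $|u^I|^2\ge0$, we also have $\Theta(0)+\theta^I\ge\min\{\theta_0,\Theta(0)\}$.

We deduce that $\rho^a,\theta^a\ge c$ for small $\delta$. For $\rho^a$, the difference $\varrho(\delta t)-\bar\rho_\infty$ is small when $t\le\delta^{-1/2}$, and $\bar\rho-\bar\rho_\infty$ is small otherwise. For $\theta^a$, the difference $\Theta(t)-\Theta(0)$ is small when $t\le\delta^{1/2}$, and $\theta^I$ is small otherwise. Also $n^a:=\int g^a\dd v=n-p/N\ge c$, and
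\begin{equation}\label{appest}
\begin{gathered}
\|\rho^a-\rho_*\|_{H^5}\le C\e_3,\qquad \|(u^a,\theta^a-1)\|_{H^5}\le C(\e_2+\delta\e_3),\\
\sum_{j\le1}\|\nabla_v^j(g^a-M)\|_{3,\beta_K}\le C(\e_2+\delta\e_3).
\end{gathered}
\end{equation}

\subsection{The residuals}
Let $m^a=m[g^a,u^a]$ and $q^a=q[g^a,u^a,\theta^a]$. We denote by $r_\rho,r_u,r_\theta,r_g$ the left side minus the right side of the four equations in \eqref{sys}, evaluated at \eqref{app}.

\begin{lem}\label{Lres}
It holds that
\begin{gather*}
\Lambda\|(m^a,q^a)\|_{H^3}\le C(\Lambda\e_1+\e_3),\qquad \|(r_u,r_\theta)\|_{H^3}\le C(\e_2+\delta\e_3),\\
\|r_\rho\|_{H^3}\le C\delta\varphi,\qquad N\|r_g\|_{3,\beta_K}\le C\varphi .
\end{gather*}
\end{lem}

\begin{proof}
All $O(\cdot)$ terms are measured in $H^3$. We have
\begin{align*}
m^a&=n(U-u^a)+N^{-1}pu^a,\\
q^a&=n\big(3(\Theta-\theta^a)+|U-u^a|^2\big)-N^{-1}p\big(3(1-\theta^a)+|u^a|^2\big).
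\end{align*}
Since $\Lambda/N=\nu\le2$, this gives
\[
\Lambda m^a=-\Lambda nu^I+n\nabla p+O(\e_2+\delta\e_3),\qquad \Lambda q^a=\Lambda n(|u^I|^2-3\theta^I)+O(\e_2+\delta\e_3),
\]
and the first bound follows. Moreover $R\nabla(\rho^a\theta^a)-n\nabla p=O(\e_2)$. Using \eqref{pest} and \eqref{appest}, we get
\begin{align*}
r_u&=\Lambda(\rho^a\partial_\tau u^I+nu^I)+O(\e_2+\delta\e_3),\\
r_\theta&=\Lambda\big(\Cv\rho^a\partial_\tau\theta^I-n(|u^I|^2-3\theta^I)\big)+O(\e_2+\delta\e_3).
\end{align*}
Now $\rho^a-\rho_0=O(t)$ and $n-n(0)=O(t)$. By \eqref{layer}, the leading terms are $O(\Lambda t\,\e_1)$, which is $O(\e_1)$ after decreasing $c$.

By \eqref{transp} and \eqref{PME},
\[
r_\rho=\dv\big\{(\varrho(\delta t)-\bar\rho_\infty)U+\rho^au^I-\delta(\bar\rho-\bar\rho_\infty)\nabla p\big\}=O(\delta t\,\e_2+\e_1+\delta\e_2)=O(\delta\varphi).
\]
Finally, $(L_{U,\Theta}-L_{u^a,\theta^a})\bar g=(u^a-U)\cdot\nabla_v\bar g-\theta^I\Delta_v\bar g$. Since $\nu\delta=1/N$ and $vM=-\nabla_vM$, we find
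\[
Nr_g=\Lambda(u^I\cdot\nabla_v\bar g-\theta^I\Delta_v\bar g)-\nabla p\cdot\nabla_v(\bar g-M)-\partial_tp\,M+\nu p\,L_{u^a,\theta^a}M .
\]
The four terms are bounded by $C\Lambda\e_1$, $C\e_2$, $C\delta\e_3$ and $C(\e_2+\delta\e_3)$, respectively.
\end{proof}

\section{Global existence of classical solutions for large $\nu N$}

\subsection{A priori estimates}
Let $(\rho,u,\theta,g)$ be the solution given by Lemma \ref{Lloc}. The errors are
\[
V=(\sigma,w,z):=\Big(\log\frac\rho{\rho^a},\ u-u^a,\ \theta-\theta^a\Big),\qquad y:=(w,z),\qquad G:=g-g^a .
\]
We take $k=3$ and choose the parameters in the following order.
\begin{itemize}
\item The number $\beta_0=\beta_0(K)\le1/K$ satisfies $\beta_0(\sup\theta^a+1)\le\frac12$.
\item The number $\lambda$ is small in terms of $K$.
\item The time $T_0\ge K$ is the first one for which $\e_2(T_0)\le\lambda$. The weight $\beta(t)\le\beta_K(t)$ and the time $T_1$ are given by \eqref{weight}.
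\item The number $\delta$ is small in terms of $K$ and $\lambda$.
\end{itemize}
The constants $c,C$ do not depend on $\lambda$ and $T_0$, while $c_\lambda,C_\lambda$ may. None of them depends on $\nu$ or $N$. In particular, $\nu T_1\le C_\lambda$.

In this subsection we assume that, on an interval $[0,T]\subset[0,T^*)$,
\begin{equation}\label{boot}
E(t):=\|V(t)\|_{H^3}^2+N\|G(t)\|_{3,\beta(t)}^2\le\delta^{1/2}.
\end{equation}
Then $\rho,\theta\ge c$ and $\|(\rho,u,\theta)\|_{H^3}\le C$. By \eqref{appest} and Lemma \ref{Lres},
\begin{equation}\label{late}
\|(u,\theta-1,m^a)\|_{H^3}+\sum_{j\le1}\|\nabla_v^j(g^a-M)\|_{3,1/2}\le C\lambda\qquad\text{for }t\ge T_0 .
\end{equation}
So the weight is adapted to $\theta$.

Put $\tilde m=m-m^a$ and $\tilde q=q-q^a$. Expanding the definitions, we get
\begin{equation}\label{mq}
\tilde m=-n^aw+m[G,u],\qquad \tilde q=-3n^az+q[G,u,\theta]-2w\cdot m^a+n^a|w|^2 .
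\end{equation}
In particular, $\nm{(\tilde m,\tilde q)}\le C(\nm{y}+\nm{G}_\beta)$ and $\|\tilde q\|_{L^\infty}\le C\delta^{1/4}$. With $W^a=(\log\rho^a,u^a,\theta^a)$, the error equations are
\begin{align}
&\partial_tV+\sum_j\mathsf A_j(u,\theta)\partial_jV=\frac\Lambda\rho\Big(0,\tilde m,\frac{\tilde q}{\Cv}\Big)+(B_\sigma,B_y),\label{eqV}\\
&\partial_tG+v\cdot\nabla G-\nu L_{u,\theta}G=\nu\dv_v(-wg^a+z\nabla_vg^a)-r_g,\label{eqG}
\end{align}
where
\[
(B_\sigma,B_y)=\sum_j\big(\mathsf A_j(u^a,\theta^a)-\mathsf A_j(u,\theta)\big)\partial_jW^a+\frac{e^{-\sigma}-1}{\rho^a}\Lambda\Big(0,m^a,\frac{q^a}{\Cv}\Big)-\frac1{\rho^a}\Big(r_\rho,r_u,\frac{r_\theta}{\Cv}\Big).
\]
By \eqref{comm}, \eqref{appest} and Lemma \ref{Lres},
\begin{equation}\label{Best}
\nm{B_\sigma}\le C(\e_3\nm{y}+\delta\varphi),\qquad \nm{B_y}\le C\big(\nm{y}+(\Lambda\e_1+\e_3)\nm{\sigma}+\e_2+\delta\e_3\big).
\end{equation}

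We define the energy of the gas, the exchange term and a remainder by
\begin{align*}
\mathcal G&:=\sum_{|\alpha|\le3}\lambda^{2|\alpha|}\int\mathsf S\partial^\alpha V\cdot\partial^\alpha V\dd x,\\
\mathcal D&:=\sum_{|\alpha|\le3}\lambda^{2|\alpha|}\int\big(\theta^{-1}\partial^\alpha\tilde m\cdot\partial^\alpha w+\theta^{-2}\partial^\alpha\tilde q\,\partial^\alpha z\big)\dd x,\\
\mathcal R&:=\varphi(E+\delta)+\delta^{3/2}\|\sigma\|_{H^3}^2 .
\end{align*}

\begin{lem}\label{Lgas}
Under \eqref{boot},
\[
\frac12\ddt\mathcal G\le\Lambda\mathcal D+C\lambda\Lambda\big(\nm{y}^2+\nm{G}_\beta^2\big)+C_\lambda\mathcal R .
\]
\end{lem}

\begin{proof}
We apply $\partial^\alpha$ to \eqref{eqV}, multiply by $\lambda^{2|\alpha|}\mathsf S\partial^\alpha V$, integrate and sum over $\alpha$. Four kinds of terms appear.

The first one comes from the matrix $\partial_t\mathsf S+\sum_j\partial_j(\mathsf S\mathsf A_j)$. Let $D_t=\partial_t+u\cdot\nabla$. By the continuity equation, the diagonal of this matrix is $\rho D_t(R,\theta^{-1}\mathbb I_3,\Cv\theta^{-2})$. In particular, its $(\sigma,\sigma)$ entry vanishes. Its $(\sigma,w)$ entries are $R\nabla\rho$, its $(w,z)$ entries are $R\nabla(\rho/\theta)$, and the other entries vanish. We have
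\[
|D_t\theta|\le C(|\dv u|+\Lambda|q^a|+\Lambda|\tilde q|)\le C(1+\Lambda\e_1+\Lambda\delta^{1/4}),\qquad|\nabla\rho|\le C(\e_3+\delta^{1/4}).
\]
So this contribution is at most
\[
C(\varphi+\Lambda\delta^{1/4})\nm{y}^2+C(\e_3+\delta^{1/4})\nm{\sigma}\,\nm{y}.
\]

Second, $\mathsf A_j$ does not depend on the density. By \eqref{comm} and \eqref{appest}, the commutators $[\partial^\alpha,\mathsf A_j]\partial_jV$ contribute at most
\[
C\|\nabla(u,\theta)\|_{H^2}\nm{V}^2\le C\varphi E+C_\lambda\delta^{1/4}\nm{y}\,\nm{V}.
\]

Third, the stiff source contributes $\Lambda\mathcal D$ and the terms containing $\Lambda[\partial^\alpha,\rho^{-1}](\tilde m,\tilde q)$. By \eqref{comm}, the latter are at most $C\lambda\Lambda(\nm{y}+\nm{G}_\beta)\nm{y}$.

Fourth, by \eqref{Best}, the source $(B_\sigma,B_y)$ contributes at most
\[
C\big(\nm{y}^2+\varphi(E+\delta)+\e_3\nm{\sigma}\,\nm{y}+(\e_2+\delta\e_3)\nm{y}\big).
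\]

We conclude by taking $\delta$ small and using Young's inequality in the form
\[
C_\lambda\big((\e_3+\delta^{1/4})\nm{\sigma}+\e_2+\delta\e_3\big)\nm{y}\le\lambda\Lambda\nm{y}^2+C_\lambda\big((\delta\e_3+\delta^{3/2})\nm{\sigma}^2+\delta\varphi\big).\qedhere
\]
\end{proof}

The next two lemmas treat the exchange term before and after the time $T_1$.

\begin{lem}\label{Learly}
Under \eqref{boot}, there is $\kappa=\kappa(K)>0$ such that $\mathcal F_1:=\mathcal G+\kappa N\nm{G}_\beta^2$ satisfies
\[
\ddt\mathcal F_1+c\Lambda\big(\nm{y}^2+\nm{G}_\beta^2\big)\le C_\lambda(\nu E+\mathcal R).
\]
\end{lem}

\begin{proof}
We insert \eqref{mq} into $\mathcal D$. We have $n^a\ge c$, and the commutators with $n^a$ carry a factor $\lambda$ by \eqref{comm}. Also $\|m^a\|_{H^3}+\|w\|_{H^3}\le C(\e_1+\delta^{1/4})$. For small $\lambda$ and $\delta$ it follows that
\[
\Lambda\mathcal D\le-c\Lambda\nm{y}^2+C\Lambda\nm{G}_\beta^2+C\varphi E .
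\]
Next we apply Lemma \ref{Lkin} to \eqref{eqG}. By \eqref{appest} and Lemma \ref{Lres},
\[
N\ddt\nm{G}_\beta^2\le C\Lambda\big(\nm{G}_\beta^2+\nm{y}^2\big)+C\varphi\nm{G}_\beta .
\]
For the last term we use
\begin{equation}\label{lin}
\nm{G}_\beta\le N\nm{G}_\beta^2+N^{-1}\le E+2\delta .
\end{equation}
We add these estimates to Lemma \ref{Lgas}. If $\kappa$ and $\lambda$ are small, the total coefficient of $\Lambda\nm{y}^2$ is negative. All the terms $\Lambda\nm{G}_\beta^2=\nu N\nm{G}_\beta^2$ are bounded by $\nu E$.
\end{proof}

\begin{lem}\label{Llate}
Assume \eqref{boot} and $t\ge T_1$. Let $f=G/\sqrt M$. Then $\mathcal F_2:=\mathcal G+N\mathcal H(f)$ satisfies
\[
\ddt\mathcal F_2+c\Lambda\big(\nm{y}^2+\nm{G}_\beta^2\big)\le C_\lambda\mathcal R .
\]
\end{lem}

\begin{proof}
Now $\beta=\frac12$, so $\nm{G}_\beta=\nm{f}\le\nm{A^*f}$. The difference between the velocity fluxes of $g$ and $g^a$ is
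\begin{equation}\label{flux}
(v-u)G+\theta\nabla_vG-wg^a+z\nabla_vg^a=\sqrt M(X+Y),
\end{equation}
where $X$ is as in \eqref{XY} and
\[
Y=-uf-(\theta-1)A^*f+M^{-1/2}\big(-w(g^a-M)+z\nabla_v(g^a-M)\big).
\]
Thus \eqref{eqG} has the form \eqref{XY} with $S=-r_g/\sqrt M$. By \eqref{late}, $\nm{Y}\le C\lambda(\nm{A^*f}+\nm{y})$.

The integral of $(v-u)g+\theta\nabla_vg$ in $v$ is $m$, and the integral of its scalar product with $v$ is $q+u\cdot m$. Therefore \eqref{flux} gives
\[
\tilde m=\langle X+Y,\sqrt M\rangle,\qquad\tilde q=\langle X+Y,v\sqrt M\rangle-u\cdot\tilde m-w\cdot m^a .
\]
Using \eqref{late} once more, we obtain
\begin{equation}\label{cancel}
\big|\mathcal D-\big(X,(w+zv)\sqrt M\big)_\lambda\big|\le C\lambda\big(\nm{A^*f}^2+\nm{y}^2\big).
\end{equation}

We next estimate the mean of $\bP f$. The mass, momentum and energy of $\bar g$ are constant in time, so they equal those of $M$. The same holds for $g^a$, because $\int p\dd x=0$. The conservation of \eqref{cons} then gives
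\[
\iint G=0,\qquad N\iint vG=-\int\rho u,\qquad\frac N2\iint|v|^2G=-\int\rho\Big(\Cv(\theta-1)+\frac{|u|^2}2\Big).
\]
By \eqref{appest} and $1/N\le2\delta$, it follows that
\[
\Lambda\Big|\int\bP f\dd x\Big|_2^2\le C\delta\big(\nm{y}^2+\varphi\big).
\]

We multiply the inequality of Lemma \ref{Lhypo} by $N$ and add Lemma \ref{Lgas}. By \eqref{cancel}, the two exchange terms cancel up to $C\lambda\Lambda(\nm{A^*f}^2+\nm{y}^2)$. This term and $C\Lambda\nm{Y}^2$ are absorbed when $\lambda$ is small. Finally $N\nm{S}\,\nm{f}\le C\varphi(E+\delta)$ by Lemma \ref{Lres} and \eqref{lin}.
\end{proof}

It remains to recover the dissipation of the density, which is of order $\delta$.

\begin{lem}\label{Lden}
Let $I:=\sum_{|\alpha|\le2}\int\partial^\alpha w\cdot\nabla\partial^\alpha\sigma\dd x$. Under \eqref{boot},
\[
\delta\ddt I+c\delta\|\sigma\|_{H^3}^2\le C_\lambda\Lambda\big(\nm{y}^2+\nm{G}_\beta^2\big)+C_\lambda\varphi(E+\delta).
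\]
\end{lem}

\begin{proof}
We have $\|\theta-1\|_{H^3}\le C(\e_3+\delta^{1/4})$. Thus \eqref{eqV} and \eqref{Best} give
\begin{align*}
\|\partial_tw+R\nabla\sigma\|_{H^2}&\le C_\lambda\big\{\Lambda(\nm{y}+\nm{G}_\beta)+(\Lambda\e_1+\e_3+\delta^{1/4})\|\sigma\|_{H^3}+\varphi\big\},\\
\|\partial_t\sigma\|_{H^2}&\le C_\lambda(\|V\|_{H^3}+\delta\varphi).
\end{align*}
We differentiate $I$ and integrate by parts in the term containing $\partial_t\sigma$. Since $\delta(\Lambda\e_1+\e_3)\le\varphi$, we get
\[
\delta\ddt I+c\delta\|\nabla\sigma\|_{H^2}^2\le C_\lambda\big\{(\nm{y}+\nm{G}_\beta)\|\sigma\|_{H^3}+\delta\nm{y}^2+\delta^{5/4}\|\sigma\|_{H^3}^2+\varphi(E+\delta)\big\}.
\]
Both $\rho$ and $\rho^a$ have mean $\rho_*$, so $\sigma(t)$ vanishes at some point. Hence $\|\sigma\|_{H^3}\le C\|\nabla\sigma\|_{H^2}$. Young's inequality and the smallness of $\delta$ finish the proof.
\end{proof}

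\subsection{Proof of Theorem \ref{T2}}
Fix $\lambda$ so that the preceding lemmas hold. Let $\mathcal E=\mathcal F_1+\kappa'\delta I$ on $[0,T_1]$ and $\mathcal E=\mathcal F_2+\kappa'\delta I$ on $[T_1,\infty)$, where $\kappa'>0$ is small in terms of $K$ and $\lambda$. On each of the two intervals, $c_\lambda E\le\mathcal E\le C_\lambda E$. For small $\delta$, the term $\delta^{3/2}\|\sigma\|_{H^3}^2$ in $\mathcal R$ is absorbed by the dissipation in Lemma \ref{Lden}. Put $\zeta=\min\{\nu,\delta\}$. Since $\Lambda\nm{G}_\beta^2=\nu N\nm{G}_\beta^2$, Lemmas \ref{Learly}--\ref{Lden} give, on each interval,
\begin{equation}\label{final}
\ddt\mathcal E+c_\lambda\zeta\mathcal E+c_\lambda\Lambda\|y\|_{H^3}^2\le C_\lambda(\nu\mathbf 1_{t\le T_1}+\varphi)\mathcal E+C_\lambda\delta\varphi .
\end{equation}
We have $\int_0^\infty(\nu\mathbf 1_{t\le T_1}+\varphi)\dd t\le C_\lambda$. After decreasing $c_\lambda$, we also have $\int_0^\infty\varphi e^{c_\lambda\zeta t}\dd t\le C$. Initially,
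\[
V(0)=(0,\delta\nabla p(0),0),\qquad G(0)=g_0-\bar g(0)+N^{-1}p(0)M,
\]
so $E(0)\le C(\delta^2+N^{-1})\le C\delta$. Gronwall's inequality, applied on the two intervals in turn, yields
\[
E(t)\le C_\lambda\delta e^{-c_\lambda\zeta t}\qquad\text{on }[0,T].
\]
For small $\delta$ this improves \eqref{boot}. By continuity the bound holds on $[0,T^*)$.

In particular, $(\log\rho,u,\log\theta)$ is bounded in $W^{1,\infty}$. If $T^*$ were finite, Lemma \ref{Lkin} would give $\int_0^{T^*}\|\nabla_vg\|_{3,\beta_0}^2\dd t<\infty$, contrary to \eqref{crit}. So the solution is global and \eqref{err1} holds. Integrating \eqref{final} in time gives $\Lambda\int_0^\infty\|y\|_{H^3}^2\dd t\le C_\lambda\delta$, which is \eqref{err2}. \hfill$\Box$

\subsection{Proof of Theorem \ref{T1}}
Choose $K$ such that \eqref{classK} holds, and let $\eps(K)$ be as in Proposition \ref{PFP}. Set $\nu_0=1$ in cases (i) and (ii), and $\nu_0=\eps(K)/2$ otherwise. Fix $\nu\le\nu_0$.

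By \eqref{cons} and \eqref{norm}, $|u_\infty|+|\theta_\infty-1|\le C/N$, where $C$ depends only on the data of the gas. With $\ell=\sqrt{\theta_\infty}$, we change variables by
\[
t'=\ell t,\quad x'=x-u_\infty t,\quad v'=\frac{v-u_\infty}\ell,\quad u'=\frac{u-u_\infty}\ell,\quad\theta'=\frac\theta{\ell^2},\quad g'=\ell^3g .
\]
System \eqref{sys} keeps its form, with the same $N$ and with $\nu'=\nu/\ell$. For large $N$ we have $\nu'\in[\nu/2,2\nu]$. The new equilibrium is $(\rho_*,0,1,M)$. The new datum is $g_0'(x,v)=\ell^3g_0(x,u_\infty+\ell v)$. By the mean value theorem and the Gaussian decay of $g_0$, we have $\|g_0'-g_0\|_{3,\beta}\le C/N$ for some $\beta>0$ independent of $N$.

Let $\bar g$ be the solution of \eqref{FP} with coefficient $\nu'$ and datum $g_0$. By Proposition \ref{PFP}, it is $K'$-relaxing with $K'$ independent of $N$. After increasing $K'$, Theorem \ref{T2} applies to the new problem for all large $N$. Estimate \eqref{decay} follows from \eqref{err1} and \eqref{appest} on returning to the original variables.

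If $g_0=M$, then $\bar g=M$ is $K'$-relaxing for every $K'\ge4$ and every $\nu'$. All the constants above then depend only on the norm of the data of the gas. Since $N\ge\nu N$, every condition on $N$ is met when $\nu N\ge\Lambda_0$ for a suitable $\Lambda_0$. This proves (ii). \hfill$\Box$

\section{Shock formation for small $\nu N$}

In this section we prove Theorem \ref{T3}. By uniqueness, the solution keeps the symmetries of the data. We write $x$ for $x_1$, and $u,m$ for the first components of these vectors. The constants depend only on the data.

\subsection{Equations along the characteristics}
We introduce the sound speed, the Riemann invariants and the entropy,
\[
a=\sqrt{\gamma R\theta},\qquad r_\pm=u\pm\frac{2a}{\gamma-1},\qquad s=\log\frac{\theta\rho^{1-\gamma}}{\theta_0\rho_0^{1-\gamma}} .
\]
Let $D_t=\partial_t+u\partial_x$ and $D_\pm=D_t\pm a\partial_x$. With $h=(h_1,h_2):=\Lambda\big(m/\rho,\ q/(\Cv\rho\theta)\big)$, the equations of the gas give
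\begin{equation}\label{char}
D_ts=h_2,\qquad D_t\Big(\frac{s_x}\rho\Big)=\frac{\partial_xh_2}\rho,\qquad D_\pm r_\pm=\frac{a^2s_x}{\gamma(\gamma-1)}+h_1\pm\frac{ah_2}{\gamma-1}.
\end{equation}
We use gradient variables of the kind found in \cite{Lax,Chen}:
\[
\alpha_\pm=\partial_xr_\pm\mp\frac{as_x}{\gamma(\gamma-1)},\qquad y_\pm=a^{-\mu}\alpha_\pm,\qquad\mu=\frac{3-\gamma}{2(\gamma-1)} .
\]
Suppose that $(\rho,u,\theta)$ stays in a compact subset of $\{\rho,\theta>0\}$. We differentiate \eqref{char} and use $u\pm a=\frac{\gamma+1}4r_\pm+\frac{3-\gamma}4r_\mp$. The terms containing $s_{xx}$ cancel, and
\begin{align*}
D_\pm\alpha_\pm&=-\frac{\gamma+1}4\alpha_\pm^2-\frac{3-\gamma}4\alpha_+\alpha_-+O\big((|s_x|+|h|)|W_x|+|h_x|\big),\\
D_\pm a&=-\frac{\gamma-1}2a\,\alpha_\mp+O(|s_x|+|h|).
\end{align*}
The factor $a^{-\mu}$ removes the mixed term:
\begin{equation}\label{ric}
D_\pm y_\pm=-\frac{\gamma+1}4a^\mu y_\pm^2+O\big((|s_x|+|h|)|W_x|+|h_x|\big).
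\end{equation}

By \eqref{novac}, $d:=\frac14(\min r_+(0)-\max r_-(0))$ is positive. Hence
\[
\mathcal K:=\big\{|s|\le d,\quad\min r_\pm(0)-d\le r_\pm\le\max r_\pm(0)+d\big\}
\]
is a compact set of states with $\rho,\theta>0$. Let $k_0>0$ be the minimum of $\frac{\gamma+1}4a^\mu$ on $\mathcal K$, and put
\[
Y(t):=\max_{\pm,\,x}\big(-y_\pm(t,x)\big),\qquad Z(t):=\max_{\tau\le t,\ x}\max\{|y_+|,|y_-|,|s_x|\}(\tau,x).
\]
On $\mathcal K$ we have $|W_x|\le CZ$. Initially $s=0$, and at least one of the periodic functions $r_\pm$ is not constant. So $Z(0)\ge Y(0)>0$. We define
\[
C_0:=\frac{Z(0)}{Y(0)},\qquad T_\sharp:=\frac2{k_0Y(0)},\qquad B_0:=4\Big(\frac{2C_0}{k_0}\Big)^{3/4}T_\sharp^{1/4}.
\]
Our a priori assumption is that $T<T^*$, $T\le T_\sharp$, and
\begin{equation}\label{boot2}
(\rho,u,\theta)\in\mathcal K\ \text{ on }[0,T],\qquad\int_0^TZ^{3/4}\dd t\le2B_0 .
\end{equation}

\subsection{A Bernstein-type estimate for the particles}

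\begin{lem}\label{Lbern}
Under \eqref{boot2}, there are $C,\beta>0$, independent of $T$, $N$ and $\nu\le1$, such that
\[
Q:=g^2+|\nabla_vg|^2+Z^{-3/2}g_x^2\le Ce^{-\beta|v|^2}\qquad\text{on }[0,T].
\]
\end{lem}

\begin{proof}
Let $\mathcal P=\partial_t+v_1\partial_x-\nu L_{u,\theta}$. Then
\[
\mathcal Pg=0,\qquad\mathcal P\partial_{v_j}g=-\delta_{1j}g_x+\nu\partial_{v_j}g,\qquad\mathcal Pg_x=\nu(\theta_x\Delta_vg-u_x\partial_{v_1}g),
\]
and $\mathcal P(\phi^2)=2\phi\mathcal P\phi-2\nu\theta|\nabla_v\phi|^2+3\nu\phi^2$ for every $\phi$. Fix $t_0\in(0,T]$, and let $\tilde Q$ be $Q$ with $Z$ frozen at the value $Z(t_0)$. Since $Z$ is nondecreasing, $\tilde Q\le Q$ for $t\le t_0$, with equality at $t_0$. At the time $t_0$,
\[
\mathcal P\tilde Q\le CQ+2|g_x||\nabla_vg|-2\nu\theta|\nabla_v^2g|^2+C\nu Z^{-1/2}|g_x|\big(|\nabla_v^2g|+|\nabla_vg|\big).
\]
We have $2|g_x||\nabla_vg|\le Z^{3/4}Q$ and $CZ^{-1/2}|g_x||\nabla_v^2g|\le\theta|\nabla_v^2g|^2+CZ^{1/2}Q$. Since $Z\ge Z(0)>0$, it follows that
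\begin{equation}\label{PQ}
\mathcal P\tilde Q\le C_1Z^{3/4}Q\qquad\text{at }t=t_0 .
\end{equation}

Choose $\beta>0$ such that $\beta\theta\le\frac14$ on $\mathcal K$ and $Q|_{t=0}\le C_2e^{-\beta|v|^2}$. Then
\[
\mathcal Pe^{-\beta|v|^2}=\nu\big(2\beta(1-2\beta\theta)|v|^2-2\beta uv_1+6\beta\theta-3\big)e^{-\beta|v|^2}\ge-Ce^{-\beta|v|^2}.
\]
So, if $C_3$ is large, the function
\[
\Phi:=C_2\exp\Big(C_3\int_0^tZ^{3/4}\dd\tau\Big)\big(e^{-\beta|v|^2}+\eta\big)
\]
satisfies $\mathcal P\Phi>C_1Z^{3/4}\Phi$ for every $\eta>0$. We have $Q<\Phi$ initially, and also for large $|v|$ by Lemma \ref{Lloc}. Suppose that $Q$ touches $\Phi$ for the first time at $t_0$. Then $\Phi-\tilde Q$ is nonnegative for $t\le t_0$ and vanishes at the contact point. So $\mathcal P(\Phi-\tilde Q)\le0$ there, which contradicts \eqref{PQ}. Hence $Q<\Phi$. We let $\eta\to0$ and use \eqref{boot2}.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
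Assume \eqref{boot2}. By Lemma \ref{Lbern}, the moments of $g$ are bounded, and their $x$-derivatives are $O(Z^{3/4})$. Thus $|h|\le C\Lambda$ and $|h_x|\le C\Lambda Z$. Now \eqref{char} and \eqref{ric} give
\begin{equation}\label{ric2}
\|s_x(t)\|_{L^\infty}\le C\Lambda\int_0^tZ\dd\tau\le C\Lambda Z(t),\qquad D_\pm y_\pm\le-k_0y_\pm^2+C\Lambda Z^2 .
\end{equation}
Following the characteristics, we find $y_\pm\le\max\{Z(0),(C\Lambda/k_0)^{1/2}Z(t)\}$ on $[0,t]$. For small $\Lambda$, both $|s_x|$ and the positive parts of $y_\pm$ are therefore at most $\max\{Z(0),Z(t)/2\}$ on $[0,t]$. With $Y^*(t)=\max_{\tau\le t}Y(\tau)$, we conclude that
\[
Z\le\max\{Z(0),Y^*\}\le C_0Y^* .
\]

The function $Y$ is Lipschitz on $[0,T]$. Evaluating \eqref{ric2} at a point where the maximum defining $Y$ is attained, we get $Y'\ge k_0Y^2-C\Lambda C_0^2(Y^*)^2$ almost everywhere. For small $\Lambda$, this gives $Y'\ge\frac12k_0Y^2$ as long as $Y\ge Y^*/2$. During that time $Y$ increases, so $Y=Y^*$. By continuity,
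\[
Y'\ge\tfrac12k_0Y^2\quad\text{and}\quad Y\le Z\le C_0Y\qquad\text{on }[0,T].
\]
Integrating from $t$ to $T$, we obtain $Y(t)<2/(k_0(T-t))$. It follows that
\[
T<T_\sharp,\qquad\int_0^TZ^{3/4}\dd t\le B_0,\qquad\int_0^T\!\!\int_0^tZ\dd\tau\dd t=\int_0^T(T-\tau)Z\dd\tau\le C .
\]
By the last bound and \eqref{ric2}, $\int_0^T\|s_x\|_{L^\infty}\dd t\le C\Lambda$. Then \eqref{char} shows that $s$ and $r_\pm$ vary by at most $C\Lambda$ along their characteristics. This is at most $d/2$ when $\Lambda\le\Lambda_1$ with $\Lambda_1$ small.

All the a priori assumptions have been strictly improved. By continuity, $T^*\le T_\sharp$, and the estimates above hold on $[0,T^*)$. In particular, $\rho^{\pm1},\theta^{\pm1},u$ and $g$ are bounded there. By Lemma \ref{Lbern}, $\Gamma_{\beta/2}$ is bounded as well. So \eqref{crit} forces $Z(t)\to\infty$ as $t\uparrow T^*$. Since $Z(t)\le C_0Y(t)\le C\|W_x(t)\|_{L^\infty}$, the proof is complete. \hfill$\Box$

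\end{document}
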